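\documentclass[a4paper,USenglish]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eqbydef}{\triangleq}
\newcommand{\ct}[2]{\langle #1 \mid #2\rangle}
\newcommand{\rform}[2]{{#1}\Rightarrow{#2}}
\newcommand{\rrule}[3]{{#1}\twoheadrightarrow{#2}\ \mathtt{if}\ #3}
\newcommand{\goal}{\rform{\varphi}{\varphi'}}
\newcommand{\id}[1]{\mathit{#1}}
\newcommand{\var}{\id{var}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Pre}{\id{Pre}}
\newcommand{\Post}{\id{Post}}
\newcommand{\Bad}{\id{Bad}}
\newcommand{\Ext}{\id{Ext}}
\newcommand{\Bool}{\id{Bool}}
\newcommand{\Int}{\id{Int}}
\newcommand{\Nat}{\id{Nat}}
\newcommand{\Tree}{\id{Tree}}
\newcommand{\Cfg}{\id{Cfg}}
\newcommand{\rl}[1]{\ensuremath{[\mathsf{#1}]}}
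\newcommand{\der}{\ensuremath{[\mathsf{der}^\forall]}}
\newcommand{\DCC}{\ensuremath{\mathsf{DCC}}}
\newcommand{\DCCp}{\ensuremath{\mathsf{DCC}^+}}

\title{Finite Circular Proofs of Reachability Properties in
  Logically Constrained Term Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We determine which reachability properties of finite logically
  constrained term rewriting systems have finite proofs. Once the
  circular calculus of Ciob\^ac\u{a} and Lucanu is equipped with
  recursive definitions, induction and arithmetic, a property has a
  finite proof exactly when it follows from one true sentence about
  the builtins. No calculus that is sound for all builtin models and
  asks finitely many questions about them proves more. Over the
  integers, and over linear and real arithmetic, every valid property
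  has a finite proof. We also locate validity in the arithmetic
  hierarchy.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study when a reachability property of a logically constrained term
rewriting system (LCTRS) has a finite proof. The setting is that of
Ciob\^ac\u{a} and Lucanu~\cite{CL}. A system consists of rules
\[\rrule{l}{r}{\phi},\]
whose terms mix free constructors with the operations of a builtin
model and whose constraints are first-order formulas. A reachability
formula $\rform{\ct{t}{\phi}}{\ct{t'}{\phi'}}$ asserts that every
terminating run from an instance of the left-hand side passes through
a matching instance of the right-hand side. An oracle answers
first-order questions about the builtin model.

The main results of~\cite{CL} concern two calculi. The first,
$\mathsf{DSTEP}$, is sound and complete, but its proofs may be
infinite. The second, \DCC, has a circularity rule that folds some
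infinite proofs into finite ones, and for these finite proofs only
soundness is shown. The authors observe that finite proofs need not
exist, conjecture that validity lies higher in the arithmetic
hierarchy, and pose the addition of defined operations as a challenge.
There are two different reasons why a finite proof may be missing.

\begin{example}\label{ex:names}
  Let names be built from the constructors $0$ and $s$, and consider
  the generator
  \[\rrule{\id{gen}(n)}{\id{gen}(s(n))}{\top},\qquad
    \rrule{\id{gen}(n)}{\id{out}(s(n))}{\top}.\]
  The valid formula
  $\rform{\ct{\id{gen}(n)}{\top}}{\ct{\id{out}(m)}{m\neq n}}$ says
  that the output differs from the input. It has no finite \DCC{}
  proof, however rich the builtin model is
  (Proposition~\ref{prop:dcc}). The constraints cannot say that one
  name is longer than another.
\end{example}

\begin{example}\label{ex:succ}
  Over the builtin model $(\ZZ,0,\id{succ})$, the rule
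  \[\rrule{\id{loop}(z)}{\id{loop}(\id{succ}(z))}{z\neq 0}\]
  runs forever from $\id{loop}(\id{succ}(0))$. This state therefore
  satisfies a reachability formula with an empty target. However, any
  finite set of answers of the oracle is also correct for $\ZZ/n\ZZ$
  when $n$ is large, and there the formula fails.
\end{example}

The first obstacle is a weakness of one calculus. The second affects
every calculus that knows the builtins only through the oracle. We
show that the first can be removed entirely, so that only the second
remains.

\paragraph{Contributions}
\begin{enumerate}
\item We give a version \DCCp{} of the four rules of \DCC. Its
  constraints may use predicates defined by structural recursion, and
  its side conditions are derived from answers of the oracle by
  induction and arithmetic.
\item Our main result, Theorem~\ref{th:main}, says that a formula has
  a finite \DCCp{} proof if and only if its validity follows from one
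  true builtin sentence. It holds for every builtin model and every
  finite LCTRS. Constructors may be recursive and order-sorted, rules
  may apply at any depth, and constraints may quantify over all sorts.
  One auxiliary circularity always suffices.
\item We characterize the builtin models over which \emph{every} valid
  formula has a finite proof (Theorem~\ref{th:models}). They include
  the ring of integers with any further operations, arrays and
  bit-vectors, as well as linear integer arithmetic, linear rational
  arithmetic and the real algebraic numbers (Theorem~\ref{th:usual}).
  If the model contains the ring of integers, proofs can be checked
  with the builtin oracle alone.
\item We settle the conjecture on the arithmetic hierarchy
  (Theorem~\ref{th:complexity}). Validity is $\Pi^0_1$-complete over
  every decidable builtin theory. Over the ring of integers it is
  $\Pi^0_2$-complete already for quantifier-free constraints, and it
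  is not arithmetical in general. We also show that completeness
  relative to the oracle is impossible for some models, and that our
  arithmetic axioms have the least possible complexity
  (Theorem~\ref{th:limits}).
\end{enumerate}

\paragraph{Related Work}
The closest completeness result for finite proofs is that of all-path
reachability logic~\cite{APRL}. Its rules apply at the top of a
configuration. It assumes that the configuration model contains
arithmetic and an injection of configurations into the natural
numbers, and it uses an oracle for that whole model. We need no such
injection, and our oracle knows nothing about constructors.
Completeness is left open for the constructor-based logic
of~\cite{Skeirik}. Kojima and Nishida~\cite{KN} give a sufficient
condition for deciding all-path reachability with constant targets.
The weakness of first-order invariants over algebraic data types is
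studied in~\cite{KMF}.

The use of a weakest precondition as an invariant belongs to the
tradition of Cook~\cite{Cook}. Bergstra and Tucker~\cite{BTu} showed
that natural decidable structures have no effective complete Hoare
logic. The obstacle in Example~\ref{ex:succ} was isolated for while
programs by Bergstra and Tiuryn~\cite{BTi}. They call a theory
\emph{PC-compact} if each partial correctness assertion that it
implies already follows from a finite part of it. They show that this
is necessary for a complete logic to exist, and that it does not make
Hoare's logic complete. Theorem~\ref{th:main} supplies a converse,
formula by formula, for one fixed calculus with arithmetic axioms. The
$\Pi^0_2$-hardness used in Theorem~\ref{th:limits} is the analogue of
a result in~\cite{HMP}.

Our tools are classical. Recursive definitions with structural
induction are the basis of~\cite{BM}, and an auxiliary sort with
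induction is used in nonstandard dynamic logic~\cite{ANS}.
Lemma~\ref{lem:local} is a variant of quantifier elimination for term
algebras, which goes back to Mal'cev; see~\cite{CD,KR}. We prove the
version we need, which must hold in nonstandard models. The last step
of the main proof is a semantic form of the argument that full
induction proves reflection for first-order logic~\cite{KL}, with
finite approximations to models in the manner of Skolem and Herbrand.

\paragraph{Paper Structure}
Section~\ref{sec:lctrs} fixes the setting, and
Section~\ref{sec:defined} extends the constraints.
Section~\ref{sec:proving} presents the calculus and its completeness.
Section~\ref{sec:limits} gives the complexity bounds. All proofs are
in the Appendix.

\section{Reachability Properties of LCTRSs}
\label{sec:lctrs}

A \emph{builtin signature} $\Sigma^{\sf b}$ has finitely many sorts,
including $\Bool$, and any number of function symbols. A
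\emph{builtin model} is a $\Sigma^{\sf b}$-structure $M$ with nonempty
carriers in which $\Bool$ is $\{\top,\bot\}$. The oracle for $M$
decides its first-order theory $\Th(M)$. As in~\cite{CL}, the
signature may name every element of the intended model; other models
may interpret these names arbitrarily. We say that $M$ \emph{contains
the integers} if it has a sort $\Int$ interpreted as
$(\ZZ,0,1,+,-,\times,<)$.

An order-sorted signature $\Sigma=(S,\le,F)$ extends $\Sigma^{\sf b}$
by finitely many sorts and finitely many \emph{constructors}, whose
result sorts are not builtin. Builtin sorts are minimal for $\le$. The
model $M^\Sigma$ interprets each new sort by the ground constructor
terms of that sort over the elements of $M$. A \emph{constraint} is
any first-order formula over $\Sigma$. We write $\var(\cdot)$ for the
set of free variables.

\begin{definition}[LCTRS]
  An LCTRS $\R$ is a finite set of rules $\rrule{l}{r}{\phi}$, where
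  $l$ and $r$ have a common sort, the sort of the rule. We write
  $\gamma\leadsto\gamma'$ if $\gamma=\alpha(c[l])$ and
  $\gamma'=\alpha(c[r])$ for some rule, some valuation $\alpha$
  satisfying $\phi$, and some context $c$ whose hole has the sort of
  the rule and lies below constructors only.
\end{definition}
The last condition is automatic unless the rule has a builtin sort.

\begin{definition}[Validity]
  Let $\varphi=\ct{t}{\phi}$ and $\varphi'=\ct{t'}{\phi'}$ be
  constrained terms with shared variables $\bar z$. A
  \emph{counterexample} to the reachability formula $\goal$ consists
  of a valuation $\alpha$ satisfying $\phi$ and a path
  $\alpha(t)=\gamma_0\leadsto\cdots\leadsto\gamma_n$ such that
  $\gamma_n$ is irreducible and no $\gamma_i$ equals $\beta(t')$ for a
  valuation $\beta$ that satisfies $\phi'$ and agrees with $\alpha$ on
  $\bar z$. The formula is \emph{valid over $M$} if it has no
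  counterexample in $M^\Sigma$.
\end{definition}
This is the demonic validity of~\cite{CL}, by Proposition~1 there. The
system $\R$ is left implicit when it is fixed.

\begin{definition}[Finitely Based Formulas]
  A reachability formula is \emph{finitely based over $M$} if there is
  a sentence $\chi\in\Th(M)$ such that the formula is valid over every
  builtin model of $\chi$.
\end{definition}

This notion bounds what finite proofs can achieve. Identify an
\emph{oracle calculus} with the set of triples $(\chi,\R,\goal)$ such
that it derives $\goal$ for $\R$ once the oracle has confirmed $\chi$.
Here $\chi$ is the conjunction of the finitely many answers used. The
calculus is \emph{sound} if, for each of its triples, the formula is
valid over every builtin model of $\chi$. A sound oracle calculus,
effective or not, proves only finitely based formulas. The formula in
Example~\ref{ex:succ} is valid but not finitely based.

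\section{Constraints with Defined Predicates}
\label{sec:defined}

The \emph{extended language} adds two sorts to $\Sigma^{\sf b}$. The
sort $\Nat$ has a symbol for each primitive recursive function. The
sort $\Tree$ has the following constructors:
\begin{itemize}
\item $\id{in}_b:b\to\Tree$ for each builtin sort $b$, whose values
  are called \emph{leaves};
\item $f:\Tree^n\to\Tree$ for each $n$-ary constructor $f$ of
  $\Sigma$;
\item $\id{nil}:\Tree$ and $\id{cons}:\Tree^2\to\Tree$.
\end{itemize}
The \emph{selector} $x.i$ returns the $i$th argument of sort $\Tree$
of $x$, or $x$ itself if there is none. The formula $\id{is}_k(x)$
says that $x$ has head constructor $k$.

\begin{definition}[Defined Predicates]
  A \emph{definition} introduces a finite group of predicates by
  equivalences $p(x,\bar y)\leftrightarrow\theta_p(x,\bar y)$, where
  $x:\Tree$ is not rebound in $\theta_p$. The first-order formulas
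  $\theta_p$ may use earlier predicates freely. Each occurrence of a
  predicate of the group must have a first argument $x.i$ and lie in a
  subformula $\id{is}_k(x)\land\cdots$, where $k$ has at least $i$
  arguments of sort $\Tree$.
\end{definition}

The extended language contains the predicates of all definitions. Its
\emph{standard model} $M^+$ consists of $M$, the natural numbers, and
the finite trees. Every definition has a unique solution in $M^+$.

\begin{definition}[Side Conditions]
  The first-order theory $\T$ has the following axioms.
  \begin{description}
  \item[(C)] Each tree is $k(\bar x)$ for exactly one $k$ and
    $\bar x$, the selectors behave as described, and $\Bool$ consists
    of the two distinct elements $\top,\bot$.
  \item[(D)] The definitions.
  \item[(I)] Induction on $\Nat$ and structural induction on $\Tree$,
    for all formulas.
  \item[(A)] The true $\forall\exists$-sentences about $\Nat$ and its
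    function symbols alone.
  \end{description}
  We write $\vdash_M\theta$ if $\theta$ has a first-order derivation
  from $\T\cup\Th(M)$.
\end{definition}

The theory $\T$ holds in $N^+$ for every builtin model $N$. If $M$
contains the integers, each axiom in (A) translates effectively into a
question to the oracle. Functions can be defined by structural
recursion through their graphs, and (I) proves that they are total and
single-valued. An example is the size $|x|:\Nat$ of a tree.

We identify a builtin element with its leaf and usually omit
$\id{in}_b$. In the formulas below, $f$ ranges over the constructor
declarations $f:s_1\times\cdots\times s_n\to s'$ with $s'\le s$. The
sorts of $\Sigma$ become defined predicates:
\[
  \id{sort}_s(x)\leftrightarrow
  \bigvee_{b\le s}\id{is}_{\id{in}_b}(x)\lor
  \bigvee_f\Big(\id{is}_f(x)\land\bigwedge_j\id{sort}_{s_j}(x.j)\Big).
\]
A variable of a non-builtin sort $s$ is read as a variable of sort
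$\Tree$ guarded by $\id{sort}_s$. The guards of the free variables of
a rule or constrained term are added to its constraint. Thus
everything written over $\Sigma$ is also written in the extended
language.

The rule \der{} of~\cite{CL} has one premise for each derivative of a
constrained term. When rewriting can occur below a variable, there may
be infinitely many of these. Defined predicates describe them all at
once. Let $\id{root}_s(x,y)$ be the disjunction of the formulas
$\exists\var(l,r,\phi).\,x=l\land y=r\land\phi$ over the rules whose
sort is at most $s$. Define
\begin{align*}
  \id{step}_s(x,y)\leftrightarrow{}&\id{root}_s(x,y)\lor
    \bigvee_{f,i}\Big(\id{is}_f(x)\land\id{is}_f(y)\land
    \id{step}_{s_i}(x.i,y.i)\\[-1ex]
  &\hspace{8.5em}{}\land\bigwedge_{j\neq i}
    \big(x.j=y.j\land\id{sort}_{s_j}(x.j)\big)\Big),\\
  \id{red}_s(x)\leftrightarrow{}&\big(\exists y.\id{root}_s(x,y)\big)\lor
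    \bigvee_{f,i}\Big(\id{is}_f(x)\land\id{red}_{s_i}(x.i)\land
    \bigwedge_{j\neq i}\id{sort}_{s_j}(x.j)\Big),
\end{align*}
and let $\id{step}$ and $\id{red}$ be the disjunctions over all $s$.
These clauses follow the formation of a context of sort $s$. Hence, by
induction on the depth of the hole, $\id{step}$ defines $\leadsto$ in
$M^+$ and $\id{red}$ defines reducibility. Ill-sorted trees count as
irreducible states.

For a formula $\rform{\ct{t}{\phi}}{\ct{t'}{\phi'}}$ with shared
variables $\bar z$, put
\[
  \Pre(x,\bar z)\eqbydef\exists\bar v.\,x=t\land\phi,\qquad
  \Post(x,\bar z)\eqbydef\exists\bar v'.\,x=t'\land\phi',
\]
where $\bar v$ and $\bar v'$ are the unshared variables of the two
sides.

\section{Proving Reachability Properties with Finite Proofs}
\label{sec:proving}

\subsection{The Proof System}

Figure~\ref{fig:dcc} shows \DCCp. It works with reachability formulas
of the extended language whose terms have sort $\Tree$, and it is
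parameterized by a finite set $G$ of such formulas, the
\emph{circularities}. The rules follow those of \DCC. The rule \der{}
uses $\id{step}$ and has a single premise. The rule \rl{circ} keeps
the shared variables $\bar u$ of the circularity linked between its
two sides, and the constraint $\lambda$ may be used to instantiate
them. No structural rule is needed.

\begin{figure}[t]
\begin{align*}
&\rl{axiom}~\dfrac{}{\rform{\ct{t}{\phi}}{\varphi'}}
  ~~\vdash_M\lnot\phi\\[1ex]
&\rl{subs}~\dfrac{\rform{\ct{t}{\phi\land\lnot\Post(t,\bar z)}}{\varphi'}}
  {\rform{\ct{t}{\phi}}{\varphi'}}\\[1ex]
&\der~\dfrac{\rform{\ct{y}{\phi\land\id{step}(t,y)}}{\varphi'}}
  {\rform{\ct{t}{\phi}}{\varphi'}}~~\vdash_M\phi\to\id{red}(t)\\[1ex]
&\rl{circ}~\dfrac{\rform{\ct{y}{\phi\land\psi\land\Post^c(y,\bar u)}}{\varphi'}
  \qquad\rform{\ct{t}{\phi\land\lnot\exists\bar u.\psi}}{\varphi'}}
  {\rform{\ct{t}{\phi}}{\varphi'}}
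\end{align*}
\caption{\label{fig:dcc}The \DCCp{} proof system. $\Post$ and $\bar z$
  belong to the conclusion, and $\Pre^c,\Post^c$ to a member of $G$.
  The variables $y,\bar u$ are fresh, and
  $\psi\eqbydef\lambda\land\Pre^c(t,\bar u)$ for any $\lambda$ with
  $\var(\lambda)\subseteq\var(t,\phi)\cup\bar u$.}
\end{figure}

\begin{definition}[Finite Proofs]
  As in~\cite{CL}, a proof tree is \emph{guarded} if each \rl{circ}
  node has a \der{} ancestor. A \emph{finite proof} of $\goal$ over
  $M$ is a finite set $G$ containing $\goal$, with a finite guarded
  tree for each member of $G$ and a derivation of each side condition.
\end{definition}

\begin{proposition}[Soundness]\label{prop:sound}
  A formula with a finite proof over $M$ is valid over $M$.
\end{proposition}

\begin{proposition}[Invariants]\label{prop:inv}
  Suppose that a formula $I(x,\bar z)$ satisfies
  \begin{align}
    &\vdash_M\Pre(x,\bar z)\to I(x,\bar z),\label{eq:i1}\\
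    &\vdash_M I(x,\bar z)\land\lnot\Post(x,\bar z)\to\id{red}(x),
      \label{eq:i2}\\
    &\vdash_M I(x,\bar z)\land\lnot\Post(x,\bar z)\land\id{step}(x,y)
      \to I(y,\bar z).\label{eq:i3}
  \end{align}
  Then $\goal$ has a finite proof with one auxiliary circularity and
  six rule applications in each tree.
\end{proposition}

\begin{example}
  For Example~\ref{ex:names}, let $I(x,n)$ say that $n$ is a name and
  that, for some name $m$,
  \[(x=\id{gen}(m)\land|m|\ge|n|)\lor(x=\id{out}(m)\land|m|>|n|).\]
  Structural induction shows that names cannot be rewritten, and
  (\ref{eq:i1})--(\ref{eq:i3}) follow.
\end{example}

The size function in this example cannot be replaced by a constraint
over $\Sigma$. We read the structural rule of \DCC{} as it is used in
the soundness proof of~\cite{CL}: it preserves the shared variables
and, for each of their values, the instances of the two sides.

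\begin{proposition}\label{prop:dcc}
  Over every builtin model, the formula of Example~\ref{ex:names} has
  no finite guarded \DCC{} proof. This remains true with the rule
  \rl{circ} of Figure~\ref{fig:dcc}, as long as all constraints are
  over $\Sigma$.
\end{proposition}

\subsection{Completeness}

The calculus attains the bound from Section~\ref{sec:lctrs}.

\begin{theorem}[Finite Completeness]\label{th:main}
  Let $M$ be any builtin model, and let $\R$ be an LCTRS and $\goal$ a
  reachability formula over $\Sigma$. The following are equivalent.
  \begin{enumerate}
  \item The formula has a finite \DCCp{} proof over $M$.
  \item Some sound oracle calculus proves it over $M$.
  \item It is finitely based over $M$.
  \item It has a finite \DCCp{} proof over $M$ with one auxiliary
    circularity and six rule applications in each tree.
  \end{enumerate}
\end{theorem}

The invariant is easy to write down. Define
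\begin{align*}
  \id{fail}(w,x,\bar z)\leftrightarrow{}&\lnot\Post(x,\bar z)\land
  \big((\id{is}_{\id{nil}}(w)\land\lnot\id{red}(x))\\
  &\quad{}\lor(\id{is}_{\id{cons}}(w)\land\id{step}(x,w.1)\land
  \id{fail}(w.2,w.1,\bar z))\big),\\
  \Bad(w,x,\bar z)\eqbydef{}&\Pre(x,\bar z)\land\id{fail}(w,x,\bar z).
\end{align*}
In $M^+$, the solutions of $\Bad$ describe exactly the
counterexamples. The formula
$I\eqbydef\lnot\exists w.\id{fail}(w,x,\bar z)$ always satisfies
(\ref{eq:i2}) and~(\ref{eq:i3}).

The difficulty is to \emph{derive}~(\ref{eq:i1}), that is, to exclude
counterexamples in nonstandard models of $\T$. We first eliminate the
quantifiers over trees, so that a counterexample is described by a
finite table of builtin facts about its leaves. If $\chi$ excludes
counterexamples, then every attempt to grow such a table into a model
of $\chi$ gets stuck after finitely many rounds. This is a single
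axiom in~(A). On the other hand, induction and $\chi$ show that the
table of actual builtin elements can be grown for any number of
rounds.

\subsection{Models over Which All Valid Formulas Are Provable}

For a finite set $\Delta$ of builtin formulas, a \emph{universal
$\Delta$-sentence} is the universal closure of a Boolean combination
of equations between variables and formulas $\delta(\bar z)$, where
$\delta\in\Delta$ and $\bar z$ are variables. The members of $\Delta$
may contain quantifiers.

\begin{definition}[Compact Models]
  A builtin model $M$ is \emph{compact} if, for every finite $\Delta$,
  every recursively enumerable (r.e.) set of universal
  $\Delta$-sentences true in $M$ follows from one sentence true in
  $M$.
\end{definition}

This condition does not mention rewriting, and it is exactly what is
needed.

\begin{theorem}\label{th:models}
  A builtin model $M$ is compact if and only if, for all $\Sigma$ and
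  $\R$, every reachability formula over $\Sigma$ that is valid over
  $M$ has a finite proof.
\end{theorem}

We say that $M$ \emph{codes sequences} if it contains the integers
and, for each builtin sort $b$, there is a formula
$\id{at}_b(\bar c,i,z)$ with the following property. Every finite
sequence $m_0,\dots,m_{n-1}$ of sort $b$ has a code $\bar c$ such
that, for $0\le i<n$, the only solution of $\id{at}_b(\bar c,i,z)$ is
$z=m_i$.

\begin{theorem}\label{th:usual}
  The following builtin models are compact, with or without constants
  for their elements. Over each of them, a reachability formula is
  valid if and only if it has a finite proof.
  \begin{enumerate}
  \item Finite models.
  \item Models that code sequences.
  \item $(\ZZ,0,1,+,-,<)$, $(\QQ,0,1,+,-,<)$, and the ordered field of
    real algebraic numbers.
  \item The union of two compact models that share only $\Bool$, if
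    one of them has a decidable theory.
  \end{enumerate}
\end{theorem}

\begin{example}
  By G\"odel's $\beta$-function, the ring of integers codes sequences,
  whatever further operations it has. We may add any sort with a
  definable injection into the integers, such as bit-vectors. We may
  also add the arrays $\ZZ\to\ZZ$, taking
  $\id{at}(c,i,z)\eqbydef\forall j.\,z[j]=c[\langle i,j\rangle]$ for a
  pairing function. By item~4, we may then add real arithmetic, with
  no operation that relates it to the other sorts.
\end{example}

\section{Complexity and Optimality}
\label{sec:limits}

In this section builtin signatures are countable and effectively
given. An \emph{instance} consists of $\Sigma$, $\R$ and a
reachability formula. A constraint has \emph{level $n$} if it is
prenex with $n$ alternating, possibly empty, quantifier blocks, the
first of them existential.

\begin{theorem}\label{th:complexity}
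  \begin{enumerate}
  \item For every $M$, validity over $M$ is $\Pi^0_1$-hard, and it is
    $\Pi^0_1$ relative to $\Th(M)$. In particular, it is
    $\Pi^0_1$-complete if $\Th(M)$ is decidable.
  \item Over the ordered ring of integers, validity of the instances
    whose constraints have level $n$ is
    $\Pi^0_{\max(n,1)+1}$-complete. Without a bound on the level, it
    is not arithmetical.
  \end{enumerate}
\end{theorem}

So the conjecture of~\cite{CL} holds for the integers, while for
decidable builtins the problem stays at the first level. Item~1 also
shows that a complete calculus for a decidable theory needs some
non-effective ingredient, such as~(A). The next result shows that the
two qualifications in our completeness theorems cannot be dropped.

\begin{theorem}\label{th:limits}
  \begin{enumerate}
  \item There is a builtin model $M$ containing the integers whose
    valid instances are not r.e.\ in $\Th(M)$. No calculus with finite
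    proofs checkable by the oracle is sound and complete for $M$, even
    if it is designed for $M$ alone.
  \item For the builtin signature of ordered rings, no sound oracle
    calculus that is a $\Sigma^0_2$ set proves all finitely based
    formulas over all builtin models. In particular,
    Theorem~\ref{th:main} fails if {\rm(A)} is restricted to universal
    sentences.
  \end{enumerate}
\end{theorem}

\section{Conclusion and Future Work}

With defined predicates, the circularity rule yields a finite proof of
every reachability formula that any sound oracle calculus can prove.
For the usual builtin models these are all the valid formulas, so the
infinite proofs of $\mathsf{DSTEP}$ are no longer needed there.

The results concern the existence of proofs. The trees are small, but
the derivations of their side conditions may be long, and finding them
requires an inductive prover as well as an SMT solver. We have not
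implemented the calculus. We also leave open rewriting modulo
equations, because our elimination of quantifiers over trees depends
on the constructors being free.

\appendix

\section{Preliminaries}

\subsection{Standard Facts}

We use completeness and compactness of first-order logic, saturated
models, and the following facts~\cite{Hodges,Marker,Kaye,Mat}.
\begin{description}
\item[(P1)] Let $\Gamma$ be a set of formulas in $\bar x$ closed under
  Boolean connectives. Suppose that any two tuples in models of a
  theory that agree on $\Gamma$ also agree on $\theta(\bar x)$. Then
  $\theta$ is equivalent in that theory to a member of $\Gamma$.
\item[(P2)] The finite theory of discretely ordered rings represents
  all computable relations and functions on $\NN$, proves all true
  $\Sigma_1$-sentences, and proves
  $0\le i<n\to i=0\lor\dots\lor i=n-1$ for each numeral $n$.
\item[(P3)] For $n\ge1$, each $\Sigma^0_n$ relation is defined in the
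  ordered ring $\ZZ$ by a formula of level $n$. This follows from
  Matiyasevich's theorem.
\item[(P4)] The theories of real closed ordered fields and of
  divisible ordered abelian groups with $1>0$ are complete and
  eliminate quantifiers. The same holds for $\ZZ$-groups once
  congruences are added.
\item[(P5)] The theory of $(\NN,0,s)$ is axiomatized by ``$s$ is a
  bijection onto the nonzero elements'' and $\forall x.\,s^k(x)\neq x$
  for $k\ge1$. For $(\ZZ,0,\id{succ})$, replace the first axiom by
  bijectivity.
\item[(P6)] If two structures share only $\Bool$, each formula over
  their union is effectively equivalent to a Boolean combination of
  formulas over one of the two. The translation does not depend on the
  structures.
\end{description}

\subsection{Tables}

Let $\Delta$ be a finite set of builtin formulas. A builtin model $N$
gives a relational structure $N_\Delta$ on the disjoint union of its
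carriers. It has a unary predicate for each sort and a relation
$R_\delta$, defined by $\delta$, for each $\delta\in\Delta$. Sentences
give nullary relations.

A \emph{table} is a structure $T$ for this signature on a set
$\{0,\dots,n-1\}$, where $n=|T|\ge1$, in which the sorts form a
partition and each $R_\delta$ holds only of well-sorted tuples. The
model $N$ \emph{realizes} $T$ if $T$ is isomorphic to an induced
substructure of $N_\Delta$. The statement that $T$ is not realized is
a universal $\Delta$-sentence.

We use Morleyization~\cite{Hodges} in the following form.
\begin{description}
\item[(P7)] Given a sentence $\chi$, every finite set of builtin
  formulas is contained in a finite set $\Delta$ for which the
  structures $N_\Delta$ with $N\vDash\chi$ are, up to isomorphism, the
  models of one sentence $\forall\bar u\exists\bar v.\eta$ with $\eta$
  quantifier-free.
\end{description}
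To obtain it, add the axiom for $\Bool$ to $\chi$, and rewrite $\chi$
and the given formulas using unnested atoms, $\lnot$, $\land$ and
$\exists$. Add to $\Delta$ all their subformulas and the graphs of the
symbols that occur. Then state that the sorts form a partition into
nonempty sets, that the relations are well sorted, that the graphs are
total functions, that each relation obeys the truth clause of its
formula, and that $R_\chi$ holds. Each of these finitely many
statements is $\forall\exists$.

\section{Proofs of Helper Results}

\subsection{Eliminating Quantifiers over Trees}

Let $L_0$ consist of the builtin symbols, the tree constructors and
selectors, and the predicates $\id{sort}_s$. A \emph{selector term}
has the form $x.i_1.\cdots.i_n$, with $n\ge0$. For a builtin formula
$\delta(\bar z)$, let $\widehat\delta(\bar x)$ say that the $\bar x$
are leaves of the appropriate sorts whose contents satisfy $\delta$. A
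\emph{local formula} is a Boolean combination of formulas
\[u=u',\qquad\id{is}_k(u),\qquad\widehat\delta(\bar u),\qquad
  \id{sort}_s(u),\]
where $u,u',\bar u$ are selector terms. We call the first three kinds
\emph{basic atoms}.

\begin{lemma}\label{lem:local}
  Every $L_0$-formula $\theta$ whose free variables have sort $\Tree$
  is equivalent in $\T$ to a local formula, which can be computed from
  $\theta$.
\end{lemma}

\begin{proof}
  We may assume that the builtin signature is finite.

  \emph{An auxiliary theory.} The \emph{color} of a tree is the set of
  its sorts. The color of $\id{in}_b(m)$ depends only on $b$. The
  color of any other tree depends only on its constructor and the
  colors of its arguments. Let $h=2^{|S|}$, and call a color
  \emph{large} if some finite tree of height greater than $h$ has it.
  This does not depend on the builtin model. A longest branch of such
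  a tree repeats a color, so by pumping there are finite trees of each
  large color with arbitrarily large height.

  Let $\T_0$ consist of (C), the definition of the $\id{sort}_s$, and
  the following axioms:
  \begin{itemize}
  \item \emph{acyclicity}: $x\neq c[x]$, for each nonempty constructor
    context $c$;
  \item each tree whose color is not large has height at most $h$.
  \end{itemize}
  These follow from $\T$. Acyclicity follows by comparing sizes. For
  the second axiom, assign to $x$ the first-order definable pair
  consisting of its color and $\min(\mathrm{height}(x),h+1)$. The pair
  of a tree is determined by its constructor and the pairs of its
  arguments of sort $\Tree$. The pairs of finite trees form the least
  set closed under these operations, and (I) shows that every tree has
  its pair in this finite set. The same description shows that the
  large colors are computable.

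  It suffices to show that tuples $\bar a,\bar b$ in models $\A,\B$ of
  $\T_0$ that agree on local formulas agree on all $L_0$-formulas.
  Then (P1) gives a local equivalent, and it can be found by searching
  through derivations from $\T_0$. We may assume that $\A$ and $\B$
  are $\aleph_1$-saturated.

  \emph{Partial isomorphisms.} Consider the bijections $g:D\to E$
  between countable sets of builtin elements and trees of $\A$ and
  $\B$ such that:
  \begin{enumerate}
  \item $D$ and $E$ contain the arguments of each of their trees,
    including the contents of leaves;
  \item $g(k(\bar d))=k(g(\bar d))$ whenever $k(\bar d)\in D$;
  \item $g$ preserves colors and all builtin formulas.
  \end{enumerate}
  By (C), the inverse of such a map has the same properties, and these
  maps preserve unnested atomic formulas. One of them sends
  $u(\bar a)$ to $u(\bar b)$ for each selector term $u$, and maps the
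  contents of leaves accordingly. By symmetry, it remains to add an
  arbitrary element of $\A$ to $D$.

  A builtin element can be added by saturation. A tree $k(\bar d)$
  with $\bar d$ in $D$ can be added by sending it to $k(g(\bar d))$.
  Now let $a$ be any tree. After countably many steps of these two
  kinds, $D$ is closed under constructors and contains all leaves of
  the form $u(a)$. Let $Y$ be the set of trees $u(a)$ outside $D$. No
  member of $Y$ has finite height, so all have large colors.

  We need trees $b_y$ of $\B$, for $y\in Y$, that are pairwise
  distinct, lie outside $E$, have the colors of the corresponding $y$,
  and satisfy
  \[b_y=k(b_{y_1},\dots,b_{y_n})\quad\text{whenever}\quad
    y=k(y_1,\dots,y_n),\]
  where $b_d=g(d)$ for $d\in D$. Then $y\mapsto b_y$ extends $g$ as
  required. By saturation, it suffices to satisfy each finite part of
  these conditions.

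  \emph{A finite part.} Suppose that it mentions the finite sets
  $Y_0\subseteq Y$ and $E_0\subseteq E$, and contains the equations
  for the members of $Y_1\subseteq Y_0$. Treat the members of
  $Y_0\setminus Y_1$ as variables. By acyclicity, unfolding the
  equations turns each $y\in Y_0$ into a constructor term over these
  variables and elements of $D$. Distinct $y$ give distinct terms, and
  each term contains a variable because $D$ is closed under
  constructors. Replace the elements of $D$ by their images, and call
  the result $\tau_y$.

  A term over variables and elements of $\B$ is \emph{reduced} if its
  variable-free subterms are single elements. Any term can be reduced
  by evaluating those subterms. The $\tau_y$ and the trees in $E_0$
  are pairwise distinct reduced terms. We claim that, for distinct
  reduced terms $\tau,\tau'$ and a variable $v$, at most one value of
  $v$ makes their reduced forms equal.

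  We use induction on their total size. If neither contains $v$, or
  one is a variable other than $v$, there is no such value. If
  $\tau=v$, acyclicity excludes that $\tau'$ contains $v$, and the
  only possible value is $\tau'$ itself. The case $\tau'=v$ is
  symmetric. Otherwise, write both terms as a constructor applied to
  arguments, using (C) if one of them is an element. If the
  constructors differ, there is no such value. If they agree, two
  corresponding arguments differ, and the induction hypothesis applies
  to them.

  Now choose the values of the variables one at a time. Infinitely
  many trees have the required color, and only finitely many would
  identify two of our terms. At the end, the values of the $\tau_y$
  are distinct, avoid $E_0$, and satisfy the equations. They have the
  right colors, since colors are computed from those of the arguments.
\qed\end{proof}

\subsection{Describing Counterexamples by Tables}

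Fix $\R$ and $\goal$ over $\Sigma$. Since $\id{in}_b$ is injective, we
may pass shared builtin variables as leaves. Thus all free variables
of $\Pre$, $\Post$ and $\Bad$ have sort $\Tree$. By
Lemma~\ref{lem:local}, replace $\Pre$, $\Post$, $\id{root}_s$ and
$\exists y.\id{root}_s$ by local formulas. Then $\Bad$, and the bodies
of the definitions of $\id{sort}_s$, $\id{step}_s$, $\id{red}_s$ and
$\id{fail}$, become Boolean combinations of basic atoms and of these
predicates applied to selector terms. Let $\Delta$ be any finite set
containing the builtin formulas in these basic atoms.

A \emph{pattern} over a table $T$ is a finite tree whose leaves are
replaced by elements of $T$. Basic atoms can be evaluated on patterns:
$\id{is}_{\id{in}_b}$ and $\widehat\delta$ are looked up in $T$, and
everything else is syntactic. The definitions then evaluate each of
our predicates $p$ on patterns. Write $p^\#(T,\bar m)$ for the result,
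and similarly $\Bad^\#(T,\bar m)$. These are taken to be false unless
$T$ is a table and $\bar m$ are patterns over it. The evaluation only
visits subpatterns of $\bar m$, so under a standard coding these
relations are primitive recursive. Call $T$ \emph{bad} if
$\Bad^\#(T,\bar m)$ holds for some $\bar m$.

We now work in an arbitrary model $\A$ of $\T$. Numbers, and hence
tables and patterns, may be nonstandard. Every primitive recursive
relation satisfies in $\A$ the clauses that define it by Boolean
operations, bounded quantification and recursion, because these
clauses are true $\forall\exists$-sentences. Define by structural
recursion
\[
  \id{len}(\id{cons}(x,a))=\id{len}(a)+1,\qquad
  \id{cons}(x,a)[i]=
  \begin{cases}x&\text{if }i=\id{len}(a),\\ a[i]&\text{otherwise,}
  \end{cases}
\]
with values $0$ and $\id{nil}$ on other trees. The \emph{entries} of
$a$ are the $a[i]$ with $i<\id{len}(a)$. A \emph{store} is a tree of
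positive length whose entries are pairwise distinct leaves, for
example $\id{cons}(\id{in}_{\Bool}(\top),\id{nil})$. A store
\emph{extends} another if it is at least as long and agrees with it on
all entries of the latter. Using $\id{cons}$, any missing leaf can be
added to a store.

The relation ``$a$ \emph{covers} $t$'' is defined by recursion on $t$.
A leaf is covered if it is an entry, and any other tree is covered if
its arguments are. We say that $T$ is a \emph{table of} $a$ if
$|T|=\id{len}(a)$ and the relations of $T$ hold of indices exactly
when the corresponding formulas $\id{is}_{\id{in}_b}$ and
$\widehat\delta$ hold of their entries. Finally, $\id{code}(t,a):\Nat$
is defined by recursion on $t$ as the code of the pattern obtained by
replacing each leaf by its least index in $a$, or by index $0$ if it
has none.

\begin{lemma}\label{lem:code}
  The following hold in every model of $\T$.
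  \begin{enumerate}
  \item Every tuple of trees is covered by a store.
  \item Every store has a table.
  \item If the store $a$ covers $\bar t$ and has table $T$, then
    $\Bad(\bar t)\leftrightarrow\Bad^\#(T,\id{code}(\bar t,a))$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. Induction on $t$ shows that extensions of a store covering $t$
  also cover $t$. A second induction shows that every store has an
  extension covering $t$: add a leaf if it is missing, and treat the
  arguments of any other tree in turn.

  2. For any formula $\theta(i)$ with parameters, induction on $j$
  gives a number whose $i$th bit is set exactly when $i<j$ and
  $\theta(i)$. Apply this to each of the finitely many relations of a
  table, with $i$ coding a tuple of indices.

  3. The covered trees are closed under selectors. By induction on
  trees, $\id{code}(\cdot,a)$ maps them injectively to patterns over
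  $T$. It commutes with selectors and preserves head constructors, so
  by the choice of $T$ it preserves the truth value of each basic
  atom. For the groups $\id{sort}$, $\id{step}$, $\id{red}$ and
  $\id{fail}$, in this order, we show that
  \[p(x,\bar y)\leftrightarrow
    p^\#(T,\id{code}(x,a),\id{code}(\bar y,a))\]
  for all covered $x,\bar y$. We use structural induction on $x$, with
  $\bar y$ universally quantified. The two sides unfold to the same
  Boolean combination. Its basic atoms and earlier predicates agree. A
  recursive call matters only when its guard holds, and then it agrees
  by the induction hypothesis. The claim for $\Bad$ follows.
\qed\end{proof}

\begin{corollary}\label{cor:tables}
  The formula $\goal$ is valid over a builtin model $N$ if and only if
  $N$ realizes no bad table.
\end{corollary}

\begin{proof}
  Apply Lemma~\ref{lem:code} to $N^+$. There the tables of stores are
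  exactly the realized tables, and each pattern over the table of a
  store is the code of a covered tree.
\qed\end{proof}

Conversely, every r.e.\ set of universal $\Delta$-sentences can be
expressed by an instance.

\begin{lemma}\label{lem:encode}
  From a finite $\Delta$ and a machine enumerating a set $W$ of
  universal $\Delta$-sentences, one can compute an instance that is
  valid over a builtin model $N$ if and only if $N\vDash W$.
\end{lemma}

\begin{proof}
  Use a sort $\Cfg$ that is not an argument of any constructor. Apart
  from the constants $\id{start}$ and $\id{error}$, its terms hold a
  control state, a Turing tape represented by two lists, finitely many
  lists of builtin elements, and finitely many registers. Rules of
  sort $\Cfg$ carry out the following program from $\id{start}$.

  Run the enumeration and nondeterministically select a sentence
  $\forall\bar z.\eta$ that it prints. For each variable in $\bar z$,
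  push an arbitrary element onto the list for its sort, by a rule with
  an extra variable on the right. Evaluate each atom of $\eta$ by
  walking through copies of the lists, loading its arguments into
  registers, and applying one of two rules with constraints $\delta$
  and $\lnot\delta$. Equations are treated in the same way. Move to
  $\id{error}$ if $\eta$ evaluates to false. Since $\Delta$ is finite,
  finitely many rules suffice, and $\id{error}$ is reachable exactly
  when $N\nvDash W$.

  Add $\rrule{x}{x}{x\neq\id{error}}$ for $x:\Cfg$. Now $\id{error}$
  is the only irreducible configuration, so
  $\rform{\ct{\id{start}}{\top}}{\ct{\id{error}}{\bot}}$ is the
  required formula.
\qed\end{proof}

\section{Proofs of Results from the Paper}

\begin{proof}[of Proposition~\ref{prop:sound}]
  All side conditions are true in $M^+$. Suppose that some member of
  $G$ has a counterexample, and let $n$ be the least number of steps
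  in a counterexample to any member of $G$. The left-hand side of a
  premise keeps the variables of the left-hand side of the conclusion
  and adds only fresh ones. Hence $\bar z$ and $\Post$ are the same
  throughout a tree.

  Suppose that a node has a counterexample
  $\alpha,\gamma_0,\dots,\gamma_m$. It is not an \rl{axiom} node. If
  it is a \rl{subs} node, the premise has the same counterexample. If
  it is a \der{} node, then $\gamma_0$ is reducible and so $m>0$.
  Assigning $\gamma_1$ to $y$ gives a counterexample to the premise
  with $m-1$ steps.

  Suppose that it is a \rl{circ} node and $m<n$. If $\alpha$ falsifies
  $\exists\bar u.\psi$, the second premise has the same
  counterexample. Otherwise choose values for $\bar u$ that satisfy
  $\psi$. By minimality of $n$, the path is not a counterexample to
  the circularity, so some $\gamma_i$ satisfies
  $\Post^c(\gamma_i,\bar u)$. Assigning $\gamma_i$ to $y$ makes the
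  remaining path a counterexample to the first premise.

  Start at a root with a counterexample of $n$ steps. By guardedness,
  $m<n$ whenever we meet a \rl{circ} node. We can therefore move to a
  premise forever, which is impossible in a finite tree.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:inv}]
  By adding trivial equations, assume that all of $\bar z$ occur in
  $I$. Let $G$ consist of $\goal$ and
  $\rform{\ct{x}{I(x,\bar z)}}{\varphi'}$, with $x$ fresh. Both
  left-hand sides $\ct{t}{\phi}$ satisfy
  $\vdash_M\phi\to I(t,\bar z)$, the first by~(\ref{eq:i1}). Apply
  \rl{subs} and then \der, whose side condition follows
  from~(\ref{eq:i2}). By~(\ref{eq:i3}), the new constraint implies
  $I(y,\bar z)$. Apply \rl{circ} with the second member of $G$ and
  $\lambda\eqbydef(\bar u=\bar z)$. The first premise is closed by
  \rl{subs} and \rl{axiom}, and the second by \rl{axiom}.
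\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:dcc}]
  Let $K_n$ be obtained from $M^\Sigma$ by adding an $s$-cycle of $n$
  new names, together with configurations $\id{gen}(c)$ and
  $\id{out}(c)$ for each new name $c$. Quantifiers over configurations
  can be replaced by two quantifiers over names. Hence, by (P5) and
  (P6), every $\Sigma$-sentence true in $M^\Sigma$ is true in $K_n$
  for all large $n$.

  Suppose that there is a finite guarded proof. All rewriting takes
  place at the root, so each inference is justified by finitely many
  $\Sigma$-sentences. These are its side conditions, the
  unsatisfiability of omitted derivatives, and the equalities of sets
  of instances used by the structural rule. For large $n$, they all
  hold in $K_n$. The argument for Proposition~\ref{prop:sound} then
  applies in $K_n$: at a \der{} node we take the premise for the
  rewrite rule used in the first step, and the other cases are as
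  before. So the formula has no counterexample in $K_n$. But for $c$
  on the cycle, the path
  \[\id{gen}(c)\leadsto\cdots\leadsto\id{gen}(s^{n-1}(c))
    \leadsto\id{out}(c)\]
  is a counterexample.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
  A finite proof over $M$ uses finitely many sentences of $\Th(M)$,
  and it is also a proof over every builtin model of their
  conjunction. By Proposition~\ref{prop:sound}, \DCCp{} is therefore a
  sound oracle calculus, so 1 implies~2. The implications from 2 to~3
  and from 4 to~1 are immediate. We prove that 3 implies~4.

  Let $\chi\in\Th(M)$ be such that the formula is valid over all
  builtin models of $\chi$. Take
  $I\eqbydef\lnot\exists w.\id{fail}(w,x,\bar z)$ in
  Proposition~\ref{prop:inv}. Condition~(\ref{eq:i2}) follows by
  considering $w=\id{nil}$. For~(\ref{eq:i3}), a witness $w$ against
  $I(y,\bar z)$ would give the witness $\id{cons}(y,w)$ against
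  $I(x,\bar z)$. For~(\ref{eq:i1}), it suffices by the completeness
  theorem to show that $\Bad$ has no solution in any model of
  $\T\cup\{\chi\}$.

  \emph{Step 1: an arithmetic axiom.} Choose $\Delta$ and
  $\forall\bar u\exists\bar v.\eta$ by (P7), with $\Delta$ large
  enough for Lemma~\ref{lem:code}. Let $d$ and $e$ be the lengths of
  $\bar u$ and $\bar v$. For tables $T,T'$, write $T\prec T'$ if
  \begin{itemize}
  \item $T$ is the substructure of $T'$ induced on its first $|T|$
    elements;
  \item for each $\bar u$ in $T$ there is $\bar v$ in $T'$ with
    $T'\vDash\eta(\bar u,\bar v)$;
  \item $|T'|\le|T|+e|T|^d$.
  \end{itemize}
  Let $\Ext(k,T)$ say that there is a chain
  $T=T_0\prec\cdots\prec T_k$. The size bound makes this relation
  primitive recursive. We claim that
  \begin{equation}\label{eq:theta}
    \forall T\,\forall\bar m\,\exists k.\;
    \Bad^\#(T,\bar m)\to\lnot\Ext(k,T)
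  \end{equation}
  is true in $\NN$. Otherwise, some bad table $T$ starts chains of
  every length. Each table has finitely many $\prec$-successors, so
  K\"onig's lemma gives an infinite chain. Its union satisfies
  $\forall\bar u\exists\bar v.\eta$, and is therefore isomorphic to
  $N_\Delta$ for some $N\vDash\chi$. This $N$ realizes $T$. By
  Corollary~\ref{cor:tables}, the formula is not valid over $N$,
  contrary to the choice of $\chi$. Thus (\ref{eq:theta}) belongs
  to~(A).

  \emph{Step 2: tables of stores can always be grown.} Work in a model
  $\A$ of $\T\cup\{\chi\}$. Its builtin part satisfies $\chi$. Hence
  its leaves, with the relations $\id{is}_{\id{in}_b}$ and
  $\widehat\delta$, satisfy $\forall\bar u\exists\bar v.\eta$.

  Let $a$ be a store of length $n$ with table $T$. Number the
  $d$-tuples of its entries by $0,\dots,n^d-1$. For each $j\le n^d$,
  there is an extension of $a$ of length at most $n+ej$ that contains
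  witnesses $\bar v$ for the first $j$ tuples. This follows from (I)
  by induction on $j$, since each step adds at most $e$ leaves. Let
  $a'$ be such an extension for $j=n^d$, and let $T'$ be a table of
  $a'$, which exists by Lemma~\ref{lem:code}. Then $T\prec T'$.

  The true universal statements that $\Ext(0,T)$ holds for every table
  $T$, and that
  \[T\prec T'\land\Ext(k,T')\to\Ext(k+1,T),\]
  hold in $\A$. A second induction, on $k$, now shows that
  $\Ext(k,T)$ holds for every $k$ in $\A$ and every table $T$ of a
  store.

  \emph{Step 3.} Suppose that $\Bad(\bar t)$ holds in $\A$. By
  Lemma~\ref{lem:code}, there is a store $a$ covering $\bar t$, with a
  table $T$ such that $\Bad^\#(T,\id{code}(\bar t,a))$.
  By~(\ref{eq:theta}), $\lnot\Ext(k,T)$ holds for some $k$ in $\A$.
  This contradicts Step~2.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:models}]
  Let $M$ be compact, and consider a valid formula. The sentences
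  ``$T$ is not realized'', for bad tables $T$, form an r.e.\ set of
  universal $\Delta$-sentences. By Corollary~\ref{cor:tables}, they
  are true in $M$, so they follow from some $\chi\in\Th(M)$. By the
  same corollary, the formula is valid over all builtin models of
  $\chi$. Theorem~\ref{th:main} gives a finite proof.

  Conversely, let $W$ be an r.e.\ set of universal $\Delta$-sentences
  true in $M$. The instance from Lemma~\ref{lem:encode} is valid over
  $M$. If it has a finite proof, it is valid over all builtin models
  of some $\chi\in\Th(M)$, and so $\chi$ implies $W$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:usual}]
  Let $W$ be an r.e.\ set of universal $\Delta$-sentences true in $M$.
  We find a true sentence $\chi$ that implies $W$.

  1. Let $\chi$ describe, up to isomorphism, the reduct of $M$ to the
  symbols of $\Delta$.

  2. Let $U$ be the r.e.\ set of tables that falsify some member of
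  $W$. A builtin model satisfies $W$ exactly when it realizes no
  member of $U$. Let $U(T)$ also denote a $\Sigma_1$ definition of
  this set on $\Int$. Let $\id{Real}(T,\bar c)$ say that $\bar c$
  codes one sequence of length $|T|$ for each sort, and that sending
  each index $i$ of $T$ to the $i$th entry of the sequence for its
  sort is an embedding. This is a first-order formula, since $\Delta$
  is finite. We read the size and the relations of $T$ using
  representing formulas from (P2). Let $\chi$ state that:
  \begin{itemize}
  \item $\Int$ is a discretely ordered ring;
  \item for each sort and each $n\ge0$, a coded sequence of length $n$
    can be extended by any element to a coded sequence of length
    $n+1$;
  \item $\forall T\,\forall\bar c.\;U(T)\to\lnot\id{Real}(T,\bar c)$.
  \end{itemize}
  This is true in $M$. Suppose that $N\vDash\chi$ realizes some
  $T\in U$. Finitely many uses of the second item give codes $\bar c$
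  for the realizing elements, with arbitrary entries at indices of
  other sorts. By (P2), both $U(T)$ and $\id{Real}(T,\bar c)$ hold in
  $N$ for the numeral of $T$. This contradicts the third item.

  3. In these models every element is definable. So by (P4), each
  $\delta\in\Delta$ is equivalent in $M$ to a quantifier-free formula
  $\delta'$ with no constants other than $0$ and $1$. In the integer
  case $\delta'$ may use congruences, all of whose moduli divide one
  fixed $m$. Let $\chi$ contain these equivalences and the axioms
  given below. It suffices to show that every tuple in a model of
  $\chi$ can be mapped injectively into a model of the complete theory
  from (P4), preserving the truth values of the $\delta'$.

  For the real algebraic numbers, take the axioms of ordered fields,
  and use the real closure. For $\QQ$, take those of ordered abelian
  groups with $1>0$, and use the divisible hull.

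  For $\ZZ$, take the axioms of ordered abelian groups with least
  positive element $1$, together with
  $\forall x\exists y.\bigvee_{0\le r<m}x=my+r$. Given a tuple, let
  $H$ be the subgroup generated by its members, their quotients $y$,
  and $1$. The subgroup $\ZZ\cdot1$ is convex. Hence the quotient
  $H'=H/(\ZZ\cdot1)$ is ordered and finitely generated, and so it is
  free. It follows that $H$ is the lexicographic product
  $H'\times\ZZ$, which embeds in the $\ZZ$-group
  $(H'\otimes\QQ)\times\ZZ$. The embedding preserves the residues
  modulo $m$ of the members of the tuple, and therefore preserves all
  $\delta'$.

  4. Let the two models be $M_1$ and $M_2$, with $\Th(M_2)$ decidable.
  Apply (P6) to $\Delta$, expand Boolean variables, and pass to
  conjunctive normal form. This gives finite sets $\Delta_1,\Delta_2$
  such that each member of $W$ is effectively equivalent to a
  conjunction of sentences $\psi_1\lor\psi_2$, where $\psi_i$ is a
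  universal $\Delta_i$-sentence over $M_i$. From each such disjunction
  select $\psi_2$ if it is true, and $\psi_1$ otherwise. We obtain two
  r.e.\ sets of true sentences, which together imply $W$. Apply
  compactness of $M_1$ and of $M_2$.

  The assertion about finite proofs follows from
  Theorem~\ref{th:models} and Proposition~\ref{prop:sound}.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:complexity}]
  1. Since Lemma~\ref{lem:local} is effective, the bad tables can be
  enumerated uniformly in the instance. The oracle decides whether a
  table is realized. So by Corollary~\ref{cor:tables}, invalidity is
  r.e.\ in $\Th(M)$. For hardness, apply Lemma~\ref{lem:encode} to the
  set $W$ that is $\{\bot\}$ if a given machine halts and is empty
  otherwise.

  2. Put $k=\max(n,1)$. The structure $M^\Sigma$ is computable,
  uniformly in $\Sigma$. Hence $\Pre$, $\Post$, $\leadsto$ and
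  reducibility are $\Sigma^0_k$. A counterexample is a finite object
  that satisfies finitely many such conditions and their negations.
  Its existence is therefore $\Sigma^0_{k+1}$.

  For hardness, (P3) turns any $\Pi^0_{k+1}$ sentence into one of the
  form $\forall x\exists\bar y.\phi$ over $\ZZ$, where $\phi$ has
  $k-1$ quantifier blocks, the first of them universal. In particular,
  $\phi$ has level $n$. Take the single rule
  $\rrule{\id{start}(x)}{\id{done}}{\phi}$. The sentence is true
  exactly when
  $\rform{\ct{\id{start}(x)}{\top}}{\ct{\id{done}}{\top}}$ is valid.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:limits}]
  1. Let $O$ be the theory of the ordered ring $\ZZ$. Let $C$ be the
  set of numbers $\langle e,t\rangle+1$ such that machine $e$ with
  oracle $O$ halts within $t$ steps. This set is infinite and
  computable from $O$. Let $X$ be a set with a permutation $\pi$
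  consisting of one cycle of length $n$ for each $n\in C$.

  Consider the axioms that say that $\pi$ is a permutation and give
  the number of its cycles of each finite length. Their models are $X$
  together with any number of copies of $(\ZZ,\id{succ})$. So the
  axioms are uncountably categorical and have no finite models, and by
  Vaught's test they are complete. Hence $\Th(X)$ is computable from
  $O$. The same holds with constants for the elements, if we add their
  diagram. Let $M$ be the union of $X$ and the ordered ring $\ZZ$. By
  (P6), $\Th(M)$ is computable from $O$.

  Let $W_e$ say, for every $t$, that $\pi$ has no cycle of length
  exactly $\langle e,t\rangle+1$. This is a computable set of
  universal $\Delta$-sentences, for $\Delta=\{\pi(z)=z'\}$. It holds
  in $M$ exactly when machine $e$ with oracle $O$ does not halt. By
  Lemma~\ref{lem:encode}, validity over $M$ is not r.e.\ in $O$.

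  2. Suppose that $\mathcal C$ is such a calculus. An instance that is
  valid over all builtin models is finitely based over each of them.
  So every builtin model satisfies some $\chi$ from which $\mathcal C$
  derives the instance. By the compactness theorem, finitely many of
  these $\chi$ have a disjunction that holds in all builtin models.
  Conversely, if such a finite family exists, the instance is valid
  over all builtin models, by soundness. Validity over all builtin
  models is therefore $\Sigma^0_2$.

  However, this problem is $\Pi^0_2$-hard. Let $Q$ axiomatize
  discretely ordered rings, and let $H(x,y)$ be a $\Sigma_1$-formula
  saying that machine $x$ halts on input $y$. Take
  \[\Delta=\{Q,\ H(z,z'),\ z=0,\ z'=z+1\}.\]
  For numerals $e$ and $n$, the sentence $Q\to H(e,n)$ is equivalent
  to a universal $\Delta$-sentence: name the numerals by a chain of
  variables. By (P2), and since $\ZZ\vDash Q$, it holds in all builtin
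  models exactly when machine $e$ halts on $n$. Apply
  Lemma~\ref{lem:encode} to $\{Q\to H(e,n)\mid n\in\NN\}$. The
  resulting instance is valid over all builtin models exactly when
  machine $e$ halts on every input. This $\Pi^0_2$-complete property
  is not $\Sigma^0_2$, a contradiction.

  Finally, if (A) is restricted to universal sentences, proofs from a
  given $\chi$ can be checked with an oracle for the halting problem.
  The resulting calculus is thus a $\Sigma^0_2$ set.
\qed\end{proof}

\end{document}
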